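# Semileptonic $B_c$-meson decays in NRQCD: spin-symmetry relations and potential-independent bounds on the form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transitions $B_c\to J/\psi(\eta_c)\,l\nu_l$ are studied at small recoil, to leading order in the quark velocity. The Coulomb terms in the three-point spectral density are summed exactly for unequal reduced masses and nonzero recoil. The known generalized spin-symmetry relations are shown to lack a leading-order term, and the corrected relations are checked against perturbative QCD. For every potential whose force law lies between the Coulomb and oscillator laws, we prove optimal two-sided bounds on this term and on the normalization and slope of the universal form factor. The normalization, which no symmetry fixes, lies between 0.934 and 0.992. Numerical results at zero recoil are given for both modes.

## 1 Introduction

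The LHCb and CMS collaborations now use the decay $B_c\to J/\psi\,l\nu_l$ to test lepton universality [1]. Its form factors are known from lattice QCD [2,3]. At large recoil both S-wave modes have been computed in the hard-exchange approximation of NRQCD [4], recently through two loops [5], but this approximation fails near zero recoil. For $B_c\to\eta_c$ there is no complete lattice calculation. A recent analysis [6] relies at small recoil on spin symmetry, with a normalization uncertain by 30%.

The spin symmetry of these decays was established by Jenkins, Luke, Manohar and Savage [7], who related the amplitudes at equal meson velocities to one overlap integral $\Delta$. Kiselev, Likhoded and Onishchenko [8] extended the relations to first order in the recoil. They also introduced an approximate Coulomb factor for the three-point sum rules. The relations of [8] were later used in dispersive analyses [9], and the Coulomb factor is still in use [10]. Colangelo et al. [11] classified the higher terms of the NRQCD expansion by means of further unknown functions. In all these works the normalization of $\Delta$ comes from a chosen wave function, from a sum rule or from the lattice.

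In this paper we replace the approximate Coulomb factor by the exact one. We show that the relations of [8] need a second function $\delta$, which measures the difference in size of the two quarkonia. Our main result is that $\Delta$ and $\delta$ can be bounded without choosing a potential. If $\lambda>1$ is the ratio of the reduced masses and

$$
\delta_O=\frac{\sqrt\lambda-1}{\sqrt\lambda+1},\qquad \delta_C=\frac{\lambda-1}{\lambda+1},
$$

then at zero recoil

$$
\delta_O\le\delta\le\delta_C,\qquad (1-\delta_C^2)^{3/2}\le\Delta\le(1-\delta_O^2)^{3/4}
$$

for all potentials of a wide class. The slope of $\Delta$ is bounded in terms of the measured $1P$–$1S$ splitting, and its shape is bounded over the whole decay range.

A second overlap integral is familiar from quark models [12], and for Gaussian wave functions the term $\delta_O$ is contained in the formulae of Isgur, Scora, Grinstein and Wise [13]. Our method follows the tradition of potential-independent inequalities for quarkonia [14,15]. Ground-state overlaps have recently been bounded in terms of energies and a spectral gap [16]. To our knowledge, the optimal bounds above, which need only the mass ratio, are new.

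Section 2 treats the three-point correlator. Section 3 contains the relations, the bounds and the numerical results, and Section 4 our conclusions. Appendices A and B give the proofs of the auxiliary inequalities.

## 2 Three-point correlator in NRQCD

### 2.1 Description of the method

A quark of mass $m_1=m_b$ turns into a quark of mass $m_2=m_c$ in the presence of a spectator of mass $m_3=m_c$. At leading order in the relative velocity $v$, the initial and final quarkonia are eigenstates of

$$
H_i=\frac{\mathbf p^2}{2\mu_i}+V(r),\qquad \mu_i=\frac{m_im_3}{m_i+m_3},\qquad \lambda=\frac{\mu_1}{\mu_2}>1, \tag{1}
$$

with the same spin-independent potential [17]. We adopt the standard velocity counting. In it, relativistic kinetic terms, spin- and mass-dependent potentials, gluonic Fock components and gluon fields in the currents give relative corrections of order $v^2$.

We assume only that $V$ is twice continuously differentiable for $r>0$ and that

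$$
V'>0,\qquad (r^2V')'\ge0,\qquad (V'/r)'\le0. \tag{2}
$$

The first and third conditions say that the force is attractive and grows no faster than that of an oscillator. They are implied by strict monotonicity and concavity of the static potential; concavity follows from reflection positivity [18]. The second condition says that the coupling defined by the force does not decrease with distance. As usual for ground states, string breaking is ignored. The class (2) contains the Cornell and logarithmic potentials, the attractive powers $r^\nu$ with $-1\le\nu\le2$, and all their positive combinations.

Let $M_{1,2}$ and $v_{1,2}$ be the meson masses and four-velocities, $w=v_1\cdot v_2$, and $e$ the $J/\psi$ polarization. With the conventions of [3],

$$
\begin{aligned}
\langle\eta_c|\bar c\gamma^\mu b|B_c\rangle&=\sqrt{M_1M_2}\,\big[h_+(v_1+v_2)^\mu+h_-(v_1-v_2)^\mu\big],\\
\langle J/\psi|\bar c\gamma^\mu b|B_c\rangle&=\sqrt{M_1M_2}\;ih_V\,\varepsilon^{\mu\nu\alpha\beta}e^*_\nu v_{2\alpha}v_{1\beta},\\
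\langle J/\psi|\bar c\gamma^\mu\gamma_5 b|B_c\rangle&=\sqrt{M_1M_2}\,\big[h_{A_1}(w+1)e^{*\mu}-(e^*\!\cdot v_1)(h_{A_2}v_1^\mu+h_{A_3}v_2^\mu)\big].
\end{aligned} \tag{3}
$$

We work in the $B_c$ rest frame, where the charmonium has velocity $\mathbf u$, and count $u\lesssim v$. The current leaves the spectator momentum unchanged. The relative momenta before and after the decay therefore satisfy $-\mathbf p=m_3\mathbf u-\mathbf p'$, that is,

$$
\mathbf p'=\mathbf p+\boldsymbol\kappa,\qquad \boldsymbol\kappa=m_3\mathbf u,\qquad \kappa^2=2m_3^2(w-1). \tag{4}
$$

The leading currents thus act on the relative motion as $e^{i\boldsymbol\kappa\cdot\mathbf r}$. Up to a spin-colour factor, their correlator with two local meson currents is

$$
\Pi(E_1,E_2,\kappa)=\int d^3r\;G_2(0,\mathbf r;E_2)\,e^{i\boldsymbol\kappa\cdot\mathbf r}\,G_1(\mathbf r,0;E_1),\qquad G_i=(H_i-E_i)^{-1}. \tag{5}
$$

At $\kappa=0$ this is the ladder sum of [8]. Let $\psi_i$ be the positive normalized ground states. The residue of (5) at the double ground-state pole is $\psi_1(0)\psi_2(0)\Delta$, where

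$$
\Delta(w)=\int d^3r\;\psi_1\psi_2\,e^{i\boldsymbol\kappa\cdot\mathbf r}. \tag{6}
$$

This is the quantity that a sum rule estimates by duality. In Section 3 we bound it directly.

### 2.2 Calculating the spectral density

Take $V=-C_F\alpha_s/r$ and put

$$
E_i=\frac{k_i^2}{2\mu_i},\qquad \gamma_i=C_F\alpha_s\mu_i,\qquad \eta_i=\frac{\gamma_i}{k_i},\qquad Z_i=\frac{2\pi\eta_i}{1-e^{-2\pi\eta_i}}.
$$

In the continuum,

$$
\operatorname{Im}G_i(\mathbf r,0)=\frac{\mu_ik_i}{2\pi}Z_i\,\phi_i(r),\qquad \phi_i=e^{-ik_ir}\,{}_1F_1(1+i\eta_i;2;2ik_ir), \tag{7}
$$

with $\phi_i$ real. The double spectral density of (5) is therefore proportional to

$$
Z_1Z_2\,\frac{4\pi}{\kappa}\operatorname{Im}\int_0^\infty dr\;r\,e^{i(\kappa+i0)r}\phi_1\phi_2 .
$$

For free quarks this equals $\pi^2/(\kappa k_1k_2)$ inside the triangle $|k_1-k_2|<\kappa<k_1+k_2$ and vanishes outside it. We denote by $\mathbf C$ the density in units of $\pi^2/(\kappa k_1k_2)$.

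The integral is of a standard type [19]:

$$
\int_0^\infty dr\;re^{-sr}\,{}_1F_1(a;2;br)\,{}_1F_1(a';2;b'r)
=\frac{s^{a+a'-2}}{(s-b)^a(s-b')^{a'}}\;{}_2F_1\!\Big(a,a';2;\frac{bb'}{(s-b)(s-b')}\Big).
$$

Substituting $s=-i(\kappa-k_1-k_2)$, $b=2ik_1$ and $b'=2ik_2$, we obtain

$$
\mathbf C=-\frac{Z_1Z_2}{\pi}\operatorname{Im}\left\{x\Big(\frac{\kappa-k_1-k_2}{\kappa+k_1-k_2}\Big)^{i\eta_1}\Big(\frac{\kappa-k_1-k_2}{\kappa-k_1+k_2}\Big)^{i\eta_2}{}_2F_1(1+i\eta_1,1+i\eta_2;2;x)\right\}. \tag{8}
$$

Here $x=4k_1k_2/[\kappa^2-(k_1-k_2)^2]$, and principal branches are taken at $\kappa+i0$. For $\eta_i=0$ the braces reduce to $-\ln(1-x)$, which reproduces the free triangle.

The approximation of [8] is $\mathbf C=\sqrt{Z_1Z_2}$ inside the triangle and zero outside. Eq. (8) supplies the dependence on the recoil and on the two reduced masses. It also has support outside the triangle, where

$$
\mathbf C\to\frac{8Z_1Z_2\,k_1k_2(\gamma_1+\gamma_2)}{\pi\kappa^3}\qquad(\kappa\gg k_i,\gamma_i).
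$$

This is the nonrelativistic form of the one-gluon exchange with the spectator, whose absence from the conventional three-point sum rules was stressed in [20].

## 3 Form factors near zero recoil

### 3.1 Spin symmetry of the form factors

We return to a general potential. Hard gluons replace the vector and axial vertices by

$$
C_1\gamma^\mu+C_2\tilde v_1^\mu+C_3\tilde v_2^\mu,\qquad (C_1^5\gamma^\mu+C_2^5\tilde v_1^\mu+C_3^5\tilde v_2^\mu)\gamma_5 ,
$$

where $\tilde v_i=(1,\mathbf a_i)$ are the velocities of the active quarks. Since $\tilde v_1\cdot\tilde v_2=1+O(v^2)$, the coefficients are the usual heavy-quark matching coefficients at zero recoil [21]. At tree level $C_1=C_1^5=1$ and the others vanish.

Between Pauli spinors, to first order in $\mathbf a_i$, the currents are

$$
\begin{aligned}
J_V^0&=C_1+C_2+C_3,\\
\mathbf J_V&=\tfrac12C_1\big[\mathbf a_1+\mathbf a_2+i\boldsymbol\sigma\times(\mathbf a_2-\mathbf a_1)\big]+C_2\mathbf a_1+C_3\mathbf a_2,\\
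J_A^0&=\tfrac12C_1^5\,\boldsymbol\sigma\cdot(\mathbf a_1+\mathbf a_2)+\tfrac12(C_2^5+C_3^5)\,\boldsymbol\sigma\cdot(\mathbf a_1-\mathbf a_2),\\
\mathbf J_A&=C_1^5\,\boldsymbol\sigma ,
\end{aligned} \tag{9}
$$

with $\mathbf a_1=\mathbf p/m_1$ and $\mathbf a_2=\mathbf u+\mathbf p'/m_2$. Besides $\Delta$, we thus need only the transition matrix element of $\mathbf p$.

Write $\psi_i=e^{-S_i}$ and $y_i=S_i'$. Integration of (6) by parts gives the first of the following equations, and the second defines $\delta(w)$:

$$
\begin{aligned}
\Delta&=\frac{4\pi}{\kappa}\int_0^\infty dr\,r^2j_1(\kappa r)\,(y_1+y_2)\,\psi_1\psi_2,\\
\delta\,\Delta&=\frac{4\pi}{\kappa}\int_0^\infty dr\,r^2j_1(\kappa r)\,(y_1-y_2)\,\psi_1\psi_2 .
\end{aligned} \tag{10}
$$

Then

$$
\int d^3r\;\psi_2\,e^{i\boldsymbol\kappa\cdot\mathbf r}(-i\nabla)\psi_1=-\tfrac12\boldsymbol\kappa\,(1+\delta)\,\Delta . \tag{11}
$$

In (9) we may consequently substitute

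$$
\mathbf a_1\to-\epsilon_1\mathbf u,\qquad \mathbf a_2\to(1+\epsilon_2)\mathbf u,\qquad 
\epsilon_1=\frac{m_3(1+\delta)}{2m_1},\quad \epsilon_2=\frac{m_3(1-\delta)}{2m_2},
$$

and multiply by $2\sqrt{M_1M_2}\,\Delta$. For $\eta_c$ the spin-independent terms contribute, and for $J/\psi$ we replace $\boldsymbol\sigma$ by $\mathbf e^*$. Comparing with (3) and using $e^{*0}=\mathbf e^*\cdot\mathbf u$, we find

$$
\begin{aligned}
h_+&=(C_1+C_2+C_3)\,\Delta,\\
h_-&=\big[C_1(\epsilon_1-\epsilon_2)+C_2(1+2\epsilon_1)-C_3(1+2\epsilon_2)\big]\Delta,\\
h_V&=C_1(1+\epsilon_1+\epsilon_2)\,\Delta,\\
h_{A_1}&=C_1^5\,\Delta,\\
h_{A_2}+h_{A_3}&=\big[C_1^5(1+\epsilon_1-\epsilon_2)+(C_2^5+C_3^5)(1+\epsilon_1+\epsilon_2)\big]\Delta .
\end{aligned} \tag{12}
$$

These relations hold to all orders in the hard coupling, up to corrections of order $v^2$. The difference $h_{A_2}-h_{A_3}$ enters the amplitude only at order $u^2$ and remains undetermined, as in [8].

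The relations of [8] are the tree-level form of (12) with $\delta=0$. That value arises when both quark pairs are placed exactly at threshold, so that $p^2=p'^2$. By (11), however, the transition matrix element of $p^2-p'^2$ is $\delta\kappa^2\Delta$. This is of the same order as the term retained.

In the notation of [11], Eq. (11) reads $\Delta_-=m_3(1+\delta)\Delta/2$. This function is thus of the order of the spectator mass, whereas the solution adopted in [11] makes it proportional to the binding energy.

There is an independent check in full QCD. With $n=(M_1-M_2)/(M_1+M_2)$ and $N=\sqrt{1-n^2}$, the conventional form factors at $w=1$ are

$$
\begin{gathered}
f_0=Nh_+,\qquad f_+=\frac{h_+-nh_-}{N},\qquad A_1=Nh_{A_1},\\
\mathcal V=\frac{h_V}{N},\qquad A_0=\frac{(1+n)h_{A_1}-n(h_{A_2}+h_{A_3})}{N}.
\end{gathered} \tag{13}
$$

For Coulomb states $y_i=\gamma_i$, so that $\delta=\delta_C$ at every recoil. In the window $m_3v\ll\kappa\ll m_3$, Eqs. (12) must then agree with the one-gluon-exchange amplitudes of [4], which are collected in Eq. (18) of the first paper of [5]. With $z=m_c/m_b$, those amplitudes give at $w\to1$

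$$
\frac{\mathcal V}{A_1}=\frac{(1+3z)^2}{2z(3+z)},\qquad \frac{A_0}{A_1}=\frac{f_+}{f_0}=\frac{(1+z)(1+3z)}{2z(3+z)} .
$$

By (13) with $n=(1-z)/(1+3z)$, this means

$$
\frac{h_V}{h_{A_1}}=\frac{4(1+z)}{3+z},\qquad \frac{h_-}{h_+}=-\frac{1-z}{3+z},\qquad \frac{h_{A_2}+h_{A_3}}{h_{A_1}}=\frac{2(1+z)}{3+z}. \tag{14}
$$

All three ratios coincide with the tree-level form of (12) at $\delta=\delta_C=(1-z)/(3+z)$. The choice $\delta=0$ gives instead $(3+z)/2$, $-(1-z)/2$ and $(1+z)/2$. It contradicts QCD unless $m_b=m_c$.

### 3.2 Bounds on the universal functions

Define

$$
U_d[y]=y^2-y'-\frac{d-1}{r}\,y .
$$

The Schrödinger equation for a ground state is $U_3[y_i]=2\mu_i(V-E_i)$. In Appendix A we show that, under (2), $y=y_i$ is positive and satisfies

$$
y'\ge0,\qquad (y/r)'\le0,\qquad (y'+2y/r)'\le0,\qquad (y^2-y')'\ge0 . \tag{15}
$$

We also prove there a comparison rule: if $U_d[y_a]-U_d[y_b]$ is nondecreasing, then $y_a\ge y_b$.

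**The function $\delta$.** Since $U_3[y_1]=\lambda U_3[y_2]+\text{const}$, for any $c>0$ we have

$$
U_3[cy_2]-U_3[y_1]=(c^2-\lambda)\,y_2^2+(\lambda-c)\,(y_2'+2y_2/r)+\text{const}.
$$

By (15), the right side is nondecreasing for $c=\lambda$ and nonincreasing for $c=\sqrt\lambda$. Hence, at every $r$,

$$
\sqrt\lambda\;y_2\le y_1\le\lambda\,y_2 . \tag{16}
$$

At $\kappa\to0$, Eqs. (10) express $\delta$ as the average of $(y_1-y_2)/(y_1+y_2)$ with the positive weight $r^3(y_1+y_2)\psi_1\psi_2$. Therefore

$$
\boxed{\;\delta_O\le\delta(1)\le\delta_C\;} \tag{17}
$$

In particular, no potential of the class gives $\delta=0$.

**Normalization.** Let $\langle\cdot\rangle_W$ denote the normalized average with weight $e^{-W}d^3r$. We use Chebyshev's inequality: two nondecreasing functions of $r$ have nonnegative covariance. It implies that adding a nondecreasing function to $W$ cannot raise the average of a nondecreasing function.

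Consider

$$
B[T]=\frac{\int d^3r\,e^{-S_2-T}}{\big(\int d^3r\,e^{-2S_2}\int d^3r\,e^{-2T}\big)^{1/2}},\qquad \Delta(1)=B[S_1].
$$

Move $T$ along straight segments from $\sqrt\lambda S_2$ to $S_1$ and then to $\lambda S_2$. By (16), both $\dot T$ and $T-S_2$ are nondecreasing in $r$ along this path. The derivative of $\ln B$ along it is thus $\langle\dot T\rangle_{2T}-\langle\dot T\rangle_{S_2+T}\le0$, and

$$
B[\lambda S_2]\le\Delta(1)\le B[\sqrt\lambda S_2]. \tag{18}
$$

Now take $W=\beta S_2$ with $\beta>0$. Integration by parts gives $\langle rW'\rangle=3$ and $\operatorname{Cov}(f,rW')=\langle rf'\rangle$. By (15), both $rW'-W$ and $2W-rW'$ are nondecreasing. For nondecreasing $f$ it follows that

$$
\tfrac12\langle rf'\rangle\le\operatorname{Cov}(f,W)\le\langle rf'\rangle . \tag{19}
$$

The choice $f=W$ gives $3/2\le\operatorname{Var}W\le3$. The upper limit is the known variance bound for log-concave densities [22].

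For $K(\beta)=\int d^3r\,e^{-\beta S_2}$ we have $(\ln K)''=\operatorname{Var}W/\beta^2$. So $\beta^3K$ is log-concave and $\beta^{3/2}K$ is log-convex. Since $B[cS_2]=K(1+c)/\sqrt{K(2)K(2c)}$, this yields

$$
\Big(\frac{2\sqrt c}{1+c}\Big)^3\le B[cS_2]\le\Big(\frac{2\sqrt c}{1+c}\Big)^{3/2}.
$$

Inserting $c=\lambda$ and $c=\sqrt\lambda$ in (18), we arrive at

$$
\boxed{\;(1-\delta_C^2)^{3/2}\le\Delta(1)\le(1-\delta_O^2)^{3/4}\;} \tag{20}
$$

**Slope.** Write $\Delta(w)=\Delta(1)[1-\rho^2(w-1)+\dots]$. By (4) and (6), $\rho^2=m_3^2R^2/3$ with $R^2=\langle r^2\rangle_{S_1+S_2}$. Put $R_\beta^2=\langle r^2\rangle_{\beta S_2}$. Then (16) gives

$$
R^2_{1+\lambda}\le R^2\le R^2_{1+\sqrt\lambda}.
$$

Eq. (19) with $f=r^2$ shows that $\beta R_\beta^2$ is nonincreasing and $\beta^2R^2_\beta$ is nondecreasing.

Let $\omega$ be the $1P$–$1S$ splitting of $H_2$, and $\Lambda=2\mu_2\omega$. The trial function $r\cos\theta\,\psi_2$ gives the familiar inequality $R_2^2\le3/\Lambda$ [15]. In Appendix A we derive $R^2_{3/2}\ge4/\Lambda$. Combining these facts,

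$$
\frac{9}{(1+\lambda)^2\Lambda}\le R^2\le\frac{6}{(1+\sqrt\lambda)\Lambda}.
$$

For $m_2=m_3=m_c$ this becomes

$$
\boxed{\;\frac{3m_c}{(1+\lambda)^2\,\omega}\le\rho^2\le\frac{2m_c}{(1+\sqrt\lambda)\,\omega}\;} \tag{21}
$$

None of the six inequalities in (17), (20) and (21) can be improved within the class (2). The Coulomb potential gives $\delta=\delta_C$ and attains the lower limits of (20) and (21). The oscillator gives $\delta=\delta_O$ and attains their upper limits.

**Nonzero recoil.** For $t=\rho^2(w-1)\le1$ we prove in Appendix B that

$$
e^{-t}-0.003\le\frac{\Delta(w)}{\Delta(1)}\le\frac1{(1+t/2)^2}+0.003, \tag{22}
$$

$$
\delta_O-\frac{t^2}{8}(\delta_C-\delta_O)\le\delta(w)\le\delta_C+\frac{t^2}{8}(\delta_C-\delta_O). \tag{23}
$$

### 3.3 Numerical results on the form factors

We take the masses of [8], $m_b=4.6$ GeV and $m_c=1.4$ GeV, so that $\lambda=23/15$. The spin-averaged charmonium splitting is $\omega=0.457$ GeV. Then

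$$
0.934\le\Delta(1)\le0.992,\qquad 0.106\le\delta(1)\le0.211,\qquad 1.43\le\rho^2\le2.74 . \tag{24}
$$

Varying $m_c/m_b$ from 0.25 to 0.35 widens the first interval only to $0.92$–$0.993$. In the decays $w<1.29$, so $t<0.8$ and (22), (23) apply throughout. The margin in (23) is below 0.01.

At these masses the one-loop coefficients [21] are, with $\hat\alpha=\alpha_s/\pi$,

$$
\begin{gathered}
C_1=1+0.897\hat\alpha,\qquad C_2=-0.460\hat\alpha,\qquad C_3=-0.207\hat\alpha,\\
C_1^5=1-0.436\hat\alpha,\qquad C_2^5+C_3^5=-0.757\hat\alpha .
\end{gathered}
$$

Table 1 shows the results for $\alpha_s=0.26$.

| quantity at $w=1$ | relations of [8] | this work, tree level | this work, one loop | lattice [2] |
|---|---|---|---|---|
| $h_+$ | not fixed | 0.934–0.992 | 0.95–1.01 | – |
| $h_{A_1}$ | not fixed | 0.934–0.992 | 0.90–0.96 | 0.85(3) |
| $-h_-/h_+$ | 0.35 | 0.21–0.28 | 0.24–0.31 | – |
| $h_V/h_{A_1}$ | 1.65 | 1.58–1.62 | 1.76–1.80 | 1.72(11) |
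| $(h_{A_2}+h_{A_3})/h_{A_1}$ | 0.65 | 0.72–0.79 | 0.62–0.69 | 0.70(16) |

*Table 1. Form factors at zero recoil. The intervals cover all potentials (2) and do not include corrections of order $v^2$. The lattice entries follow from the parametrization of [2] through (13), with correlations neglected.*

The two ratios agree with the lattice. The quoted lattice errors are too large to test $\delta\ne0$, which is established by (14) and (17).

For the dominant form factor of [8] we obtain

$$
F_0^A(q^2_{\max})=2\sqrt{M_1M_2}\,h_{A_1}(1)=7.9\text{–}8.4\ \text{GeV}.
$$

The sum-rule value and the range of pole masses in [8] correspond to $7.8$–$11.8$ GeV. For the $\eta_c$ mode, (13) gives

$$
f_0(q^2_{\max})=0.89\text{–}0.94,\qquad \frac{f_+(q^2_{\max})}{f_0(q^2_{\max})}=1.24\text{–}1.27 . \tag{25}
$$

The inputs used in [6] are $f_0=0.79(24)$ and $f_+=1.01(30)$. Unlike those errors, the intervals (25) make no allowance for symmetry breaking.

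The size of the omitted terms can be estimated, although this estimate is not part of the proof. A first-order change of $\psi_i$ is orthogonal to $\psi_i$. Its effect on $\Delta(1)$ is therefore at most its norm times $\sqrt{1-\Delta(1)^2}<0.36$. The second-order terms in the spinors multiply $h_+(1)$ and $h_{A_1}(1)$ by

$$
1-\frac{\overline{p^2}}{8}\Big(\frac1{m_2}-\frac1{m_1}\Big)^2,\qquad 
1-\frac{\overline{p^2}}{8}\Big(\frac1{m_1^2}+\frac1{m_2^2}+\frac2{3m_1m_2}\Big),
$$

respectively, where $\overline{p^2}=\langle\psi_2|\mathbf p^2|\psi_1\rangle/\Delta(1)$. At the measured $\omega$, this average is $0.53$ GeV$^2$ for the oscillator and $1.31$ GeV$^2$ for the Coulomb potential. These terms lower $h_+(1)$ by 2–4%. They bring $h_{A_1}(1)$ to 0.91 and 0.80 in the two cases, which brackets the lattice value.

## 4 Conclusions

We have summed the Coulomb corrections to the leading three-point spectral density in closed form, Eq. (8). We have derived the spin-symmetry relations (12), which contain a leading-order term missing from [8] and reproduce the perturbative QCD amplitudes.

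The two functions in these relations are much less model dependent than symmetry alone suggests. For every potential satisfying (2), their zero-recoil values and the slope of $\Delta$ lie between the Coulomb and oscillator values. The normalization is thereby fixed to $\pm3\%$ at leading order by the quark mass ratio alone.

The bounds are exact for the Hamiltonians (1) and apply to QCD up to corrections of order $v^2$. These corrections grow towards maximal recoil, so we have not quoted widths. For $B_c\to J/\psi$ the lattice calculation [3] remains numerically more accurate. For $B_c\to\eta_c$, Eq. (25) is a prediction that a lattice calculation can test.

## Appendix A

Here we prove the comparison rule, the inequalities (15) and the lower bound on $R^2_{3/2}$.

**Boundary behaviour.** By (2), $V'\le\text{const}/r^2$ for $r\le1$, and $\text{const}/r^2\le V'\le\text{const}\cdot r$ for $r\ge1$. So $V$ is at most Coulomb-singular, and the lowest S and P levels exist and decay exponentially. Write their radial functions as $e^{-S}$ and $re^{-S}$. In both cases $y=S'$ obeys

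$$
U_d[y]=U\equiv2\mu(V-E),
$$

with $d=3$ and $d=5$, respectively. Integration gives

$$
r^{d-1}e^{-S}y=-\int_0^r ds\,s^{d-1}e^{-S}U .
$$

Thus $y$ is bounded near the origin. It is positive, because $U$ increases and the integral over all $s$ vanishes.

At infinity $y=O(r)$, since otherwise the solution of the Riccati equation would diverge at a finite $r$. The equation then gives $y'=O(r^{-1})$ and $y''=O(r^{-2})$ at the origin, and polynomial bounds at infinity. These estimates justify all boundary values used in the paper.

**Comparison rule.** This is the usual Wronskian argument. The function

$$
Q=r^{d-1}e^{-S_a-S_b}(y_a-y_b)
$$

vanishes at both ends and satisfies

$$
Q'=-r^{d-1}e^{-S_a-S_b}\big(U_d[y_a]-U_d[y_b]\big). \tag{A1}
$$

If the bracket is nondecreasing, $Q$ first rises and then falls. Hence $Q\ge0$.

**The inequalities (15).** Let $d=3$, $\psi=e^{-S}$, $D=y'+2y/r$ and $\chi=(y/r)'$. Differentiating $y^2-D=U$ twice gives the identities

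$$
(r^4\psi^2\chi')'=r^4\psi^2\big[\chi\,(4/r^2+6y/r+2r\chi)-(U'/r)'\big], \tag{A2}
$$

$$
(\psi^2D'/r)'=\psi^2\big[2\chi\,(r\chi-y/r)-(U'/r)'\big], \tag{A3}
$$

$$
(r^4\psi^2y'')'=r^4\psi^2\big[2Dy'-r^{-2}(r^2U')'\big], \tag{A4}
$$

$$
\big(r^4(y^2-y')'\big)'=r^2\big[(r^2U')'+4ryy'\big]. \tag{A5}
$$

We use the following maximum principle. Suppose that $P=r^4\psi^2f'$ vanishes at $0$ and $\infty$, and that $P'>0$ wherever $f>0$. Then $f\le0$. Indeed, on a maximal interval with $f>0$, the function $P$ would increase strictly from a nonnegative value to a nonpositive one.

1. By (2) and (A2), the principle applies to $f=\chi$. So $(y/r)'\le0$.
2. The right side of (A3) is now nonnegative, and $\psi^2D'/r$ vanishes at infinity. So $D'\le0$.
3. We have $D>0$. Otherwise $r^2y$ would be nonincreasing beyond some point, $S$ would be bounded, and $\psi$ would not be normalizable. By (2) and (A4), the principle then applies to $f=-y'$. So $y'\ge0$.
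4. The right side of (A5) is now nonnegative, and $r^4(y^2-y')'$ vanishes at the origin. So $(y^2-y')'\ge0$.

The property $y'\ge0$ is the known log-concavity lemma of [14].

**The bound on $R_{3/2}^2$.** Related inequalities between radii and level spacings are found in [15]. Let $S_P$ and $y_P$ refer to the $1P$ state of $H_2$, so that $U_5[y_P]=U_3[y_2]-\Lambda$. Then

$$
U_5[y_P]-U_5[y_2/2]=\tfrac12(y_2^2-y_2')+\tfrac14y_2^2-\Lambda
$$

is nondecreasing by (15), and therefore $y_P\ge y_2/2$.

Next, $U_5[y_P]-U_5[y_2]=2y_2/r-\Lambda$. Integrating (A1) shows that $\Lambda$ is the average of $2y_2/r$ with weight $r^4e^{-S_2-S_P}dr$. This function is nonincreasing, while $S_P-S_2/2$ is nondecreasing. Chebyshev's inequality and an integration by parts give

$$
\Lambda\ge\frac{2\int dr\,r^3y_2\,e^{-3S_2/2}}{\int dr\,r^4e^{-3S_2/2}}=\frac{4}{R^2_{3/2}} .
$$

## Appendix B

Here we prove (22) and (23). By (15), $W=S_1+S_2$ is convex in $r$ and concave in $r^2$. We compare the probability density $P\propto r^2e^{-W}$ with $P_C\propto r^2e^{-ar}$ and $P_O\propto r^2e^{-br^2}$, both chosen to have the same $\langle r^2\rangle=R^2$ as $P$.

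Since $\ln(P/P_C)$ is concave and two moments agree, $P_C-P$ either vanishes or has the sign pattern $+,-,+$. Let $g$ be a convex function of $r^2$. Subtracting its chord through the two crossing points leaves a function with the same sign pattern, and does not change $\int g\,(P_C-P)\,dr$. This is the crossing argument of [23]. It applies equally to $P-P_O$, and so

$$
\langle g\rangle_O\le\langle g\rangle_P\le\langle g\rangle_C . \tag{B1}
$$

Put $X=\kappa^2r^2$ and $f(X)=j_0(\sqrt X)$. Since $t=\kappa^2R^2/6$,

$$
\langle f\rangle_P=\frac{\Delta(w)}{\Delta(1)},\qquad \langle f\rangle_O=e^{-t},\qquad \langle f\rangle_C=(1+t/2)^{-2}.
$$

The second derivative $f''=j_2(\sqrt X)/(4X)$ is positive for $\sqrt X\le5.76$. Beyond that point, the inequality $|j_2(s)|\le s^{-1}(1+3s^{-2}+9s^{-4})^{1/2}$ gives $|f''|<1.4\times10^{-3}$. Hence both

$$
g=7\times10^{-4}\,(X-5.76^2)_+^2
$$

and $f+g$ are convex. From (B1),

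$$
e^{-t}-\langle g\rangle_C\le\langle f\rangle_P\le(1+t/2)^{-2}+\langle g\rangle_C .
$$

With $\xi=ar$ we have $X=t\xi^2/2$. For $t\le1$,

$$
\langle g\rangle_C\le\frac{7\times10^{-4}}{4}\int_8^\infty d\xi\,\frac{\xi^2e^{-\xi}}{2}(\xi^2-64)^2=\frac{7\times10^{-4}}{4}\cdot48040\,e^{-8}<0.003 .
$$

This proves (22).

Now introduce the probability measure $d\nu\propto r^3W'e^{-W}dr$ and the function $\Phi(s)=3j_1(s)/s$. By (10),

$$
\frac{\Delta(w)}{\Delta(1)}=\int\Phi(\kappa r)\,d\nu,\qquad 
\frac{\delta(w)\Delta(w)}{\Delta(1)}=\int\frac{y_1-y_2}{y_1+y_2}\,\Phi(\kappa r)\,d\nu .
$$

We have $\Phi\ge0$ for $s\le4.49$ and $\Phi>-0.087$ everywhere. The negative part of $\Phi$ is therefore at most $0.087\,(s/4.49)^4$. Integration by parts and (B1) give

$$
\int r^4d\nu=\tfrac73\langle r^4\rangle_P\le\tfrac{35}{6}R^4 ,
$$

so the negative part integrates to at most $0.045\,t^2$.

By (16), both $(\delta-\delta_O)\Delta(w)/\Delta(1)$ and $(\delta_C-\delta)\Delta(w)/\Delta(1)$ are then at least $-0.045\,t^2(\delta_C-\delta_O)$. Finally, (22) gives $\Delta(w)/\Delta(1)>0.36$ for $t\le1$, and (23) follows.
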